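\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\mF}{\mathcal{F}_0}
\newcommand{\mFc}{\mathcal{F}_0^{\mathrm{conn}}}
\newcommand{\Df}{\Delta_{\mathrm{f}}}
\newcommand{\Dt}{\Delta_{\mathrm{t}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\title{\bf Optimal thresholds for the large $N$ factorization\\ of tensor trace-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Carrozza, Chevrier and Lionni proved that a product of trace-invariants of a complex Gaussian tensor with $D$ indices factorizes at large $N$ when the degrees of compatibility of its factors add up to less than $D(D-1)/2$. They also proved that it has tree-like dominant pairings when all these degrees vanish. We find the optimal form of both statements for every $D\ge3$.\\
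Our first main theorem says that a list of degrees forces factorization if and only if at most one of them is greater than or equal to $\min\{(D-1)\lceil D/4\rceil,\binom{\lceil 3D/4\rceil}{2}\}$. Thus the number of factors is irrelevant, and one factor is arbitrary. The second gives the same characterization of tree-like dominance, with threshold $D-1$ (except for $D=3$ and $D=5$, where it is $1$ and $3$). The third gives necessary and sufficient conditions, involving one graph only, for an invariant to factorize with its conjugate and with every invariant.\\
As an application, we obtain the leading term of the mean of every multipartite R\'enyi entropy of the Haar random state.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $T$ be a random tensor with $D\ge3$ indices ranging from $1$ to $N$, whose entries are independent centered complex Gaussian variables of variance $N^{-D}$. Its normalization $T_U=T/\|T\|$ is the Haar random $D$-partite state. The polynomials invariant under local unitary transformations are spanned by the trace-invariants $\tr_G$, which are indexed by bipartite $D$-colored graphs $G$. A family $\{G_1,\dots,G_p\}$ \emph{factorizes} if
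\begin{equation}\label{eq:facto}
\Big\langle\prod_{i=1}^p\tr_{G_i}\Big\rangle\underset{N\to\infty}{\sim}\prod_{i=1}^p\mean{\tr_{G_i}}.
\end{equation}
This property is the same for $T$ and $T_U$ \cite[Sec.~2]{CCL}.

\paragraph{The factorization problem.}
Eq.~\eqref{eq:facto} always holds for matrices, and it was conjectured for tensors in Ref.~\cite{CGL}. Gurau, Joos and Sudakov disproved it with random graphs \cite{GJS}. Explicit counterexamples were then found by Berthold and Keppler for real tensors \cite{BK}, and by Carrozza, Chevrier and Lionni for complex tensors with $D=6$ \cite{CCL}.

The closest earlier work is Ref.~\cite{CCL}. It measures a graph by its \emph{degree of compatibility} $\Delta(G)$, a non-negative integer recalled below, and proves three theorems:
\begin{itemize}
\item connected graphs with $\sum_i\Delta(G_i)<D(D-1)/2$ factorize (Thm.~4.1 there);
\item families with $\Delta(G_i)=0$ for all $i$ have tree-like dominant pairings (Thm.~4.6);
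\item families with tree-like dominant pairings factorize (Thm.~4.7).
\end{itemize}
Tree-like dominance is also known when one member is arbitrary and the others are melonic \cite{Gurau} or, for $D=3$, planar \cite{Bonzom}. Smith recently computed the leading coefficient of the cumulant in the melonic case, and extended melonic factorization to interacting models \cite{Smith}. We are not aware of an earlier improvement of the two conditions on $\Delta$.

We determine exactly what the degrees imply. Set
\begin{equation}\label{eq:thresholds}
\Df=\min\left\{(D-1)\Big\lceil\frac D4\Big\rceil,\binom{\lceil 3D/4\rceil}{2}\right\},\qquad
\Dt=\min\left\{D-1,\binom{\lceil (D+1)/2\rceil}{2}\right\}.
\end{equation}
The second entry is the strictly smaller one only for $D=5,9,13,17$ in $\Df$, and only for $D=3,5$ in $\Dt$. The first values are as follows.
\[
\begin{array}{c|cccccccc}
D&3&4&5&6&7&8&9&10\\\hline
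\Df&2&3&6&10&12&14&21&27\\
\Dt&1&3&3&5&6&7&8&9
\end{array}
\]
In \textbf{Sec.~\ref{sec:main}} we show that a list of degrees forces factorization if and only if at most one of them is $\ge\Df$ (Thm.~\ref{thm:1}). The same holds for tree-like dominance, with $\Dt$ in place of $\Df$ (Thm.~\ref{thm:2}). Since $\Df\ge D(D-1)/4$ and $\Dt\ge1$, these results contain the first two theorems of Ref.~\cite{CCL}. The counterexample of that paper has $D=6$ and $\Delta=10$, so it turns out to be extremal. Above the threshold the degree no longer decides the question, and Thm.~\ref{thm:3} supplies exact criteria instead.

The positive statements follow from one inequality, proved in \textbf{Sec.~\ref{sec:prereq}}. It bounds the effect of eliminating one graph from a Wick pairing in terms of that graph alone.

Optimality requires graphs whose maximal number of faces is known exactly. We obtain them in \textbf{Sec.~\ref{sec:counter}} for every $D\ge3$, by perturbing circulant graphs when $D\ge4$ and by contracting edges of a random graph when $D=3$. These constructions are probabilistic and do not produce small examples.

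\paragraph{Multipartite entanglement of random states.}
The quantity $R_G=-\ln|\tr_G|$ is a multipartite R\'enyi entropy. Its mean is computed in Ref.~\cite[Sec.~5]{CCL} under two hypotheses: factorization of $G$ with its conjugate, and a deterministic power-law lower bound on $|\tr_G|$. In \textbf{Sec.~\ref{sec:entropy}} we remove the second hypothesis, and we obtain the leading term without either.

\section{Prerequisites and preliminary results}\label{sec:prereq}

\paragraph{Colored graphs.}
Throughout, $D\ge3$. A graph $G$ has $k=k(G)\ge1$ white vertices and $k$ black vertices. Its edges of color $c\in\{1,\dots,D\}$ are given by a bijection $\sigma_c$ from the white to the black vertices. Graphs may be disconnected. Exchanging black and white gives the conjugate graph $\bar G$.

Write $\#$ for the number of cycles of a permutation. The graph has $F_{ij}(G)=\#(\sigma_j^{-1}\sigma_i)$ faces of colors $ij$, and we set $F(G)=\sum_{i<j}F_{ij}(G)$. It is \emph{maximally single-trace} if every $F_{ij}$ equals $1$ \cite{FRV}.

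A \emph{pairing} $\nu$ is one more bijection from the white to the black vertices, drawn as edges of color $0$. Its faces of color $c$ are the cycles of $\nu^{-1}\sigma_c$, and the length of a face is its number of edges of color $0$. Let
\[
f_c(\nu)=\#(\nu^{-1}\sigma_c),\qquad F_0(\nu)=\sum_cf_c(\nu),\qquad \mF(G)=\max_\nu F_0(\nu).
\]
The maximizers are called \emph{dominant}, and $\mu_G$ denotes their number. The numbers
\[
\delta_{ij}(\nu)=\tfrac12\big(k+F_{ij}(G)-f_i(\nu)-f_j(\nu)\big)
\]
are non-negative integers, by the triangle inequality for the Cayley distance and by parity. The degree of compatibility is
\begin{equation}\label{eq:Delta}
\Delta(G)=\min_\nu\sum_{i<j}\delta_{ij}(\nu)=\frac{D(D-1)}4k+\frac12F(G)-\frac{D-1}2\mF(G),
\end{equation}
and the minimum is attained at the dominant pairings. We also use the \emph{defect} $d(G)=\frac D2(k+1)-\mF(G)$, in terms of which
\begin{equation}\label{eq:defect}
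\Delta(G)=\frac{D-1}2\,d(G)+\frac12\Big(F(G)-\binom D2\Big).
\end{equation}

Two classical facts will be used freely. First, multiplying a permutation by a transposition $(x\,y)$ splits a cycle if $x$ and $y$ lie on the same cycle, and merges two cycles otherwise. Second, by Euler's formula, a $3$-colored graph with $n$ white vertices and $\kappa$ connected components has at most $n+2\kappa$ faces.

\paragraph{Large $N$ factorization.}
The invariant $\tr_G$ is obtained by placing $T$ on the white vertices and $\bar T$ on the black ones, and contracting the $c$-th indices along the edges of color $c$. Wick's theorem gives
\[
\mean{\tr_G}=\sum_\nu N^{F_0(\nu)-Dk}\sim\mu_GN^{\mF(G)-Dk}.
\]
Hence $\{G_1,\dots,G_p\}$ factorizes if and only if $F_0(\nu)<\sum_i\mF(G_i)$ for every pairing $\nu$ of $\bigsqcup_iG_i$ that has an edge between two different members.

A pairing \emph{connects} the family if such edges form a connected graph on $\{1,\dots,p\}$. Let $\mFc(G_1,\dots,G_p)$ be the maximum of $F_0$ over these pairings. A \emph{flip} exchanges the black ends of two edges of the same color. Flipping two edges of color $0$ that lie in different components lowers $F_0$ by $D$, so
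\begin{equation}\label{eq:tree}
\mFc(G_1,\dots,G_p)\ge\sum_i\mF(G_i)-D(p-1).
\end{equation}
The family has \emph{tree-like dominant pairings} if and only if equality holds \cite[Lem.~2.8]{CCL}, \cite[Sec.~4.2.6]{Lionni}. We take this as the definition.

For two graphs, define the \emph{gap}
\[
\Gamma(G,K)=\mF(G)+\mF(K)-\mFc(G,K)\le D.
\]
The pair factorizes if and only if $\Gamma>0$, and it has tree-like dominant pairings if and only if $\Gamma=D$.

\paragraph{Eliminating one graph.}
Let $\nu$ be a pairing of $G\sqcup K$, and let $\mu$ be a pairing of $G$. From a white vertex of $K$, follow $\nu$ and $\mu$ alternately until the path returns to $K$. It ends at a black vertex, and this defines a pairing $\lambda$ of $K$. Set
\[
b_c=f_c(\mu)+f_c(\lambda)-f_c(\nu).
\]

\begin{lem}\label{lem:elim}
Suppose that $K=K_1\sqcup\dots\sqcup K_q$, that no edge of $\lambda$ joins two different $K_l$, and that every $K_l$ is joined to $G$ by an edge of $\nu$. Then:
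\begin{enumerate}
\item all the $b_c$ have the same parity;
\item $b_i+b_j\ge2q-4\delta_{ij}(\mu)$ for all $i\ne j$;
\item if $q=1$ and no edge of $\nu$ has both ends in $G$, then $b_c\ge2f_c(\mu)-k(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi=\mu\sqcup\lambda$. The integer $b_c=f_c(\pi)-f_c(\nu)$ has the parity of the permutation $\pi^{-1}\nu$. This proves point 1.

Consider the cycles that alternate between $\nu$ and $\pi$. Exactly $k(K)$ of them meet $K$, and each of these contains one edge of $\lambda$. Let $z$ be the number of the other cycles, which lie inside $G$. Divide the vertices into $z+q$ blocks: these $z$ cycles and, for each $l$, the union of the cycles meeting $K_l$. Shrink each block to a point. Let $N_c$ be the number of components of the resulting graph when only the edges of color $c$ are kept, and $N_{ij}$ the number when the colors $i$ and $j$ are kept.

Let $Y_c$ be the $3$-colored graph with edges $\sigma_c,\nu,\pi$. The vertices of $K_l$ are covered by the $f_c(\lambda|_{K_l})$ faces of color $c$ of $\lambda|_{K_l}$, each of which is connected in $Y_c$. Identifying all the vertices of $K_l$, for every $l$, therefore removes at most $f_c(\lambda)-q$ components of $Y_c$. It leaves $N_c$ components. Euler's inequality for $Y_c$ thus gives
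\[
f_c(\nu)+\big(f_c(\mu)+f_c(\lambda)\big)+\big(z+k(K)\big)\le k(G)+k(K)+2\big(N_c+f_c(\lambda)-q\big),
\]
that is,
\begin{equation}\label{eq:euler}
2f_c(\mu)-b_c\le k(G)-z+2(N_c-q).
\end{equation}
In point 3 we have $z=0$ and $N_c=q=1$, so this is the claim.

For point 2, note that the rank of a graph (vertices minus components) is subadditive in the edge set. Hence $N_i+N_j\le z+q+N_{ij}$. Every block contains a vertex of $G$, so $N_{ij}\le F_{ij}(G)$. Adding Eq.~\eqref{eq:euler} for $c=i$ and $c=j$ yields
\[
2f_i(\mu)+2f_j(\mu)-b_i-b_j\le2k(G)+2F_{ij}(G)-2q,
\]
which is point 2.
\end{proof}

The thresholds \eqref{eq:thresholds} come from combining this inequality with integrality.

\begin{lem}\label{lem:arith}
Let $a_1,\dots,a_D$ lie all in $\Z$ or all in $\Z+\frac12$. Let $\delta_{ij}$, for $i<j$, be non-negative integers with $2\delta_{ij}\ge a_i+a_j$. Put $s=\sum_ca_c$ and $\Delta=\sum_{i<j}\delta_{ij}$. Then $\Delta\ge(D-1)s/2$. Moreover, $s\ge D/2$ implies $\Delta\ge\Df$, and $s>0$ implies $\Delta\ge\Dt$.
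\end{lem}

\begin{proof}
The first claim follows by summation.

For the other two, we reduce to integer $a_c$. Half-integers fall into two classes modulo $2$. If $a_i$ and $a_j$ are in the same class, then $a_i+a_j$ is odd, so $2\delta_{ij}\ge a_i+a_j+1$. We may therefore add $\frac12$ to the larger class and subtract $\frac12$ from the other. This preserves the hypotheses and does not decrease $s$.

Now let the $a_c$ be integers with $s\ge1$. It suffices to prove one of the three bounds
\begin{equation}\label{eq:three}
\Delta\ge(D-1)\lceil s/2\rceil,\qquad \Delta\ge\binom{\lceil(D+s)/2\rceil}2,\qquad \Delta\ge\binom D2 .
\end{equation}
Set $\epsilon_{ij}=\delta_{ij}-\frac12(a_i+a_j)\ge0$ and $E=\sum_{i<j}\epsilon_{ij}=\Delta-(D-1)s/2$. The first bound holds if $s$ is even or if $E\ge(D-1)/2$. The latter is true when both parities occur among the $a_c$, since at least $D-1$ of the $\epsilon_{ij}$ are then half-integers.

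We may thus assume that all the $a_c$ are odd, so that $s\equiv D \pmod 2$. If $s\ge D$, the third bound holds. Suppose that $s\le D-2$. If some $a_c$, say $a_1$, is at most $-3$, then
\[
E\ge-\tfrac12\sum_{j>1}(a_1+a_j)=-\tfrac12\big((D-2)a_1+s\big)\ge D-2\ge\tfrac12(D-1).
\]
Otherwise at least $r=(D-s)/2$ of the $a_c$ equal $-1$, so $E\ge\binom r2$. The second bound then follows from the identity
\begin{equation}\label{eq:identity}
\frac{D-1}2(D-2r)+\binom r2=\binom{D-r}2.\qedhere
\end{equation}
\end{proof}

\begin{prop}\label{prop:gap}
In the setting of Lem.~\ref{lem:elim}, let $\mu$ be dominant. Then
\[
F_0(\nu)=\mF(G)+F_0(\lambda)-qD+2s,\qquad\text{where}\quad s\le\frac{2\Delta(G)}{D-1}.
\]
Moreover $s<D/2$ if $\Delta(G)<\Df$, and $s\le0$ if $\Delta(G)<\Dt$. In particular, for every graph $K$,
\begin{equation}\label{eq:gap}
\Gamma(G,K)\ge D-\frac{4\Delta(G)}{D-1},\qquad
\Delta(G)<\Df\Rightarrow\Gamma(G,K)>0,\qquad
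\Delta(G)<\Dt\Rightarrow\Gamma(G,K)=D.
\end{equation}
\end{prop}

\begin{proof}
Apply Lem.~\ref{lem:arith} to $a_c=(q-b_c)/2$ and $\delta_{ij}=\delta_{ij}(\mu)$. For Eq.~\eqref{eq:gap}, take $q=1$ and use $F_0(\lambda)\le\mF(K)$.
\end{proof}

\paragraph{Boundary graphs.}
A \emph{partial pairing} $m$ of $G$ is a set of disjoint edges of color $0$. Let $F_0(m)$ count its closed faces, and put $k_m=k(G)-|m|$. If $k_m>0$, we call $m$ \emph{incomplete}. Its open faces then form the \emph{boundary graph} $\partial_mG$ on the unpaired vertices, and $F_0(m\cup\tau)=F_0(m)+F_0(\tau)$ for every pairing or partial pairing $\tau$ of $\partial_mG$.

Put $w_G(m)=F_0(m)+\frac D2k_m$, and define
\[
W(G)=\max_{m\text{ incomplete}}w_G(m),\qquad
U(G)=\max_{m\text{ incomplete}}\big(F_0(m)+Dk_m-\mF(\partial_mG)\big).
\]
The counting argument in point 1 below is taken from Ref.~\cite[Lem.~1]{GJS}.

\begin{lem}\label{lem:boundary}
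\begin{enumerate}
\item Let $m$ be a partial pairing of $G=\bigsqcup_iG_i$, and let $m_i$ be its set of edges inside $G_i$. Then $w_G(m)\le\sum_iw_{G_i}(m_i)$.
\item For every $G$, we have $\mFc(G,\bar G)=2W(G)$.
\item For every $G$, we have $\min_K\Gamma(G,K)=\mF(G)-U(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $e$ edges of $m$ join different $G_i$. A closed face that uses one of them uses at least two, so there are at most $De/2$ such faces. Since $k_m=\sum_ik_{m_i}-e$, point 1 follows.

Point 1 gives $\mFc(G,\bar G)\le2W(G)$. For the converse, use $m$ in $G$ and its mirror image in $\bar G$, and join each remaining vertex to its mirror image. This gives $2w_G(m)$ faces.

For point 3, let $\nu$ connect $G$ and $K$. Let $m$ be its part inside $G$, and put $B=\partial_mG$. Apply point 3 of Lem.~\ref{lem:elim} to the pairing $\nu\setminus m$ of $B\sqcup K$, with $\mu$ dominant for $B$. Summing over the colors gives
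\[
F_0(\nu)\le F_0(m)+Dk_m-\mF(B)+F_0(\lambda)\le U(G)+\mF(K).
\]
Equality holds when $m$ attains $U(G)$, $K=\bar B$, and $\nu\setminus m$ joins mirror vertices.
\end{proof}

\paragraph{Raising the degree.}
The next construction is a variant of the insertion of realignment moments in Ref.~\cite[Sec.~2]{CCL}.

\begin{lem}\label{lem:raise}
For every connected $G$ there is a connected $G'$ with $\Delta(G')=\Delta(G)+1$ and $\Gamma(G',K)\le\Gamma(G,K)$ for all $K$.
\end{lem}

\begin{proof}
Let $A$ be the graph with $k=4$ in which $\sigma_1,\sigma_2,\sigma_3$ are the three involutions of the Klein group in $S_4$, and $\sigma_c=\sigma_3$ for $c>3$. The pairing $\sigma_3$ has $\delta_{12}=1$, and its other $\delta_{ij}$ vanish. A pairing with all $\delta_{ij}=0$ would have $f_1=f_2=f_3=3$. This is impossible, because no coset of the Klein group contains three transpositions. Hence $\Delta(A)=1$.

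We claim that $\Gamma(A,K)=D$ for all $K$. For $D\ge4$ this follows from Eq.~\eqref{eq:gap}. For $D=3$ the graph $A$ is the cube, which is covered by Ref.~\cite{Bonzom}, but here is a direct check. We have $\mF(A)=8$, so by Lem.~\ref{lem:boundary} we need $U(A)\le5$. For $k_m=4,3,2,1$ respectively,
\[
F_0(m)\le0,\ 1,\ 4,\ 5,\qquad\qquad 3k_m-\mF(\partial_mA)\le4,\ 4,\ 1,\ 0 .
\]
The first list uses the absence of multiple edges for $k_m=3,2$, and $\mF(A)=8$ for $k_m=1$. The second follows by pairing $\partial_mA$ along one of its colors, chosen to be a repeated one when $k_m=2$. This proves the claim.

Let $G'$ be the boundary graph of $G\sqcup A$ for a single edge of color $0$ joining a white vertex $v$ of $G$ to a black vertex $v'$ of $A$. It is connected, with $k(G')=k(G)+k(A)-1$ and $F_{ij}(G')=F_{ij}(G)+F_{ij}(A)-1$. Its pairings are the pairings of $G\sqcup A$ that contain $vv'$, and they have the same $F_0$. The claim therefore gives $\mF(G')\le\mF(G)+\mF(A)-D$. Flipping the edges at $v$ and $v'$ in dominant pairings of $G$ and $A$ gives equality. By Eq.~\eqref{eq:Delta}, $\Delta(G')=\Delta(G)+1$.

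The same flip, applied to an optimal pairing connecting $G$ and $K$, gives $\mFc(G',K)\ge\mFc(G,K)+\mF(A)-D$. Hence $\Gamma(G',K)\le\Gamma(G,K)$.
\end{proof}

\section{Counterexamples at the thresholds}\label{sec:counter}

Joining each vertex of a graph $H$ to its image in $\bar H$ produces $Dk(H)$ faces \cite{GJS}. Therefore
\begin{equation}\label{eq:mirror}
\Gamma(H,\bar H)\le D-2d(H).
\end{equation}
This section constructs graphs with a large enough defect and the least possible degree.

\begin{theo}\label{thm:counter}
For every $D\ge3$ there are connected graphs $H$ and $H'$ such that
\[
\Delta(H)\le\Df,\quad d(H)\ge D/2,\qquad\text{and}\qquad\Delta(H')\le\Dt,\quad d(H')>0.
\]
\end{theo}

By Eqs.~\eqref{eq:gap} and \eqref{eq:mirror}, the two degrees are then exactly $\Df$ and $\Dt$.

\paragraph{Three colors.}
We start from a random graph, as in Ref.~\cite{GJS}, and then lower the defect in small steps.

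\begin{lem}\label{lem:three}
For $D=3$, every non-negative integer is the defect of a maximally single-trace graph.
\end{lem}

\begin{proof}
Choose $\sigma_1,\sigma_2,\sigma_3$ independently and uniformly in $S_k$. A uniform permutation $\sigma$ satisfies $\mathbb E\,k^{\#\sigma}=\binom{2k-1}k\le4^k$. By Markov's inequality and a union bound over pairings,
\[
\mathbb P(\mF\ge5k/4)\le k!\,64^kk^{-5k/4}\longrightarrow0 .
\]
Also $\mathbb E F=O(\ln k)$, and the graph is disconnected with probability at most $\sum_{1\le j\le k/2}\binom kj^{-1}\to0$. So there are connected graphs $G$ for which $d(G)-\frac12(F(G)-3)$ is arbitrarily large.

For an edge $e$, let $G/e$ be the boundary graph obtained by pairing the two ends of $e$. We have $\mF(G)\ge\mF(G/e)+1$, and hence $d(G/e)\ge d(G)-\frac12$. Starting from $G$, we contract edges according to two rules.
\begin{itemize}
\item If the graph is not maximally single-trace, say $F_{23}\ge2$, then by connectedness some edge of color $1$ joins two different faces of colors $23$. Contracting it merges these two faces. It preserves $F_{12}$, $F_{13}$ and connectedness.
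\item If the graph is maximally single-trace and $k\ge2$, it has no multiple edge. Contracting any edge of color $1$ preserves $F_{12}=F_{13}=1$ and gives $F_{23}=2$.
\end{itemize}
After $F(G)-3$ steps we reach a maximally single-trace graph whose defect is at least $d(G)-\frac12(F(G)-3)$. From then on every second graph is maximally single-trace, down to the two-vertex graph, whose defect is $0$. The defects of these graphs are integers, by Eq.~\eqref{eq:defect}, and each is at least the previous one minus $1$. So no intermediate value is skipped.
\end{proof}

\paragraph{Circulant graphs.}
In the rest of this section, $D\ge4$. Let $k$ be an odd prime, and let $s_1,\dots,s_D\in\Z_k$ be distinct. The circulant graph $C$ has white and black vertices indexed by $\Z_k$, with $\sigma_c(x)=x+s_c$. It is maximally single-trace, for the same reason as the complete bipartite examples of Ref.~\cite{FRV}.

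Call $C$ \emph{$R$-generic} if neither the elements $s_c$ nor the elements $(s_i-s_j)^{-1}$, $i<j$, satisfy a non-trivial linear relation in $\Z_k$ with integer coefficients of absolute value at most $R$. Such graphs exist for every $R$. Indeed, the rational functions $1/(X_i-X_j)$ are linearly independent, as their poles show. We can thus choose integers $s_c$ for which none of these finitely many relations holds in $\mathbb Q$, and then take $k$ large. Genericity forces $k>R$.

For $u\in\Z_k$, consider the \emph{reflection} $\nu_u(x)=u-x$. Pairings of this kind also appear in the study of the multi-entropy \cite{PWW}. The permutation
\[
\rho_c(x)=\nu_u^{-1}\sigma_c(x)=u-s_c-x
\]
is an involution with a single fixed point. Hence $F_0(\nu_u)=D(k+1)/2$, and $d(C)=0$ by Eq.~\eqref{eq:defect}.

Let $Q_u$ be the graph on $\Z_k$ whose edges of color $c$ are the pairs $\{x,\rho_c(x)\}$. Since $\rho_j\rho_i$ is the translation by $s_i-s_j$, the edges of colors $i$ and $j$ form a Hamiltonian path between the fixed points of $\rho_i$ and $\rho_j$. For $X\subset\Z_k$, let $\beta_c(X)$ be the number of edges of color $c$ leaving $X$, and let $\beta=\sum_c\beta_c$. Let $t(X)$ be the number of colors whose fixed point lies in $X$.

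Given an integer $L\ge2$, put $\Omega=\{\sum_cn_cs_c:\ \sum_c|n_c|\le L^2\}$. If $x$ and $x'$ are at distance at most $L^2$ in $Q_u$, then
\begin{equation}\label{eq:close}
x-x'\in\Omega\qquad\text{or}\qquad x+x'-u\in\Omega .
\end{equation}

\begin{lem}\label{lem:iso}
If $R$ is large enough in terms of $L$ and $D$, the following hold for all $u$ and all non-empty $X\subset\Z_k$.
\begin{enumerate}
\item If $X$ is connected in $Q_u$ and $|X|<L^2$, then $t(X)\le1$ and $\beta(X)\ge D-t(X)$. If moreover $D=4$ and $\beta(X)=3$, then $X$ consists of one fixed point.
\item If $L^2\le|X|\le k-L^2$, then $\beta(X)\ge L/12$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z_c$ be the fixed point of $\rho_c$, so that $2z_c=u-s_c$.

Suppose that $X$, as in point 1, contains $z_i$ and $z_j$ with $i\neq j$. By Eq.~\eqref{eq:close}, $z_j-z_i=\sum_cn_cs_c$ with $|n_c|\le L^2+1$. But $2(z_j-z_i)=s_i-s_j$. This gives a relation in which $s_i$ has an odd coefficient, contradicting genericity. Hence $t(X)\le1$.

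If $X$ contains neither $z_i$ nor $z_j$, the Hamiltonian path of colors $ij$ enters and leaves $X$, so $\beta_i+\beta_j\ge2$. Summing over these pairs gives $\beta(X)\ge D-t(X)$.

If $D=4$ and $\beta(X)=3$, then $X$ contains a fixed point, say $z_1$. The inequalities just proved force $\beta_1=0$ and $\beta_2=\beta_3=\beta_4=1$. So, for every $j>1$, the set $X$ is an initial segment of the path of colors $1j$ starting at $z_1$. Taking $j=2$, its points have the form $z_1+n(s_1-s_2)$ with $|n|\le L^2$. Taking $j=3$, if $|X|\ge2$ it contains $z_1+s_1-s_3$. This contradicts genericity, so $X=\{z_1\}$.

For point 2 we use a standard averaging argument. Since $X$ and its complement have the same $\beta$, assume $|X|\le k/2$. The function $h(g)=|(X+g)\setminus X|$ is subadditive, and $h(s_i-s_j)\le\beta_i+\beta_j\le\beta$. Hence $h\le2L\beta$ on the set
\[
P=\{a(s_1-s_2)+b(s_1-s_3):\ 0\le a,b\le L\},
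\]
which has more than $L^2$ elements by genericity.

Let $J=\lceil2|X|/L^2\rceil\le3|X|/L^2$. The Cauchy--Davenport inequality, $|P'+P''|\ge\min(k,|P'|+|P''|-1)$, shows that the $J$-fold sumset of $P$ has at least $2|X|$ elements. Since $\sum_g|(X+g)\cap X|=|X|^2$, one of these elements satisfies $h(g)\ge|X|/2$. Thus $|X|/2\le2LJ\beta\le6|X|\beta/L$.
\end{proof}

We now show that every nearly dominant pairing of $C$ is close to a reflection. Put
\[
\theta=\frac13-\frac1{2(D-1)},\qquad\text{so that}\qquad D\theta=\tfrac23\ \text{ for }D=4,\qquad D\theta>1\ \text{ for }D\ge5 .
\]

\begin{lem}\label{lem:rigid}
Fix $M\ge0$ and $L>72(M+D)$, and let $R$ be large enough. Every pairing $\nu$ of $C$ with $F_0(\nu)\ge Dk/2-M$ coincides with some $\nu_u$ outside a set $S$ such that
\[
|S|<L^2,\qquad F_0(\nu)\le\frac{D(k+1)}2-D\theta\,\kappa(S).
\]
Here $\kappa(S)$ is the number of connected components of $S$ in $Q_u$.
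\end{lem}

\begin{proof}
For each $u$, call \emph{clusters} the components in $Q_u$ of the set $\{x:\nu(x)=u-x\}$. As $u$ varies, the clusters partition $\Z_k$. The quantities $\beta$ and $t$ of a cluster are computed in its own graph $Q_u$.

Let $\ell_c(x)$ be the length of the face of color $c$ through the white vertex $x$. If $x$ lies in a cluster $X$, the previous white vertex on this face is $\sigma_c^{-1}\nu(x)=\rho_c(x)$. It follows that $\ell_c(x)=1$ exactly when $\rho_c(x)=x$, and that $\ell_c(x)\le2$ exactly when $\rho_c(x)\in X$. Therefore
\begin{equation}\label{eq:excess}
F_0(\nu)-\frac{Dk}2=\sum_Xe(X),\qquad e(X):=\sum_{x\in X}\sum_c\Big(\frac1{\ell_c(x)}-\frac12\Big)\le\frac{t(X)}2-\frac{\beta(X)}6 .
\end{equation}
Call a cluster small if $|X|<L^2$, large if $|X|>k-L^2$, and medium otherwise. There is at most one large cluster, and it has $e\le D/2$. By Lem.~\ref{lem:iso}, small clusters have $e\le0$, and medium clusters have $e<-M-D/2$. Hence there is no medium cluster.

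\emph{There is a large cluster.} By Lem.~\ref{lem:iso}, a small cluster has $e\le-1/12$, with one exception. The exception has $D=4$ and $X=\{x\}$, where $\nu(x)=x+s_a$ for some color $a$ and the three other faces through $x$ have length $3$.

If all clusters were small, all but at most $12ML^2$ points would be exceptional. For large $k$, some face of length $3$ would then contain only exceptional points. Let $c$ be its color. Summing $\nu(x)-x$ over this face gives $3s_c=s_a+s_{a'}+s_{a''}$ with $a,a',a''\ne c$. This contradicts genericity.

\emph{The estimate.} Let $u$ be the parameter of the large cluster, and let $S$ be its complement. Suppose that $x\notin S$ and $\rho_c(x)\in S$. Then $\ell_c(\rho_c(x))=\ell_c(x)\ge3$, so the pair $(\rho_c(x),c)$ is counted by $\beta(X)$ for a small cluster $X$. Thus $\sum_{X\text{ small}}\beta(X)\ge\beta(S)$.

Small clusters also satisfy $t(X)\le\beta(X)/(D-1)$. Inserting both facts in Eq.~\eqref{eq:excess} gives
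\[
F_0(\nu)-\frac{Dk}2\le\frac{D-t(S)}2-\frac{\beta(S)}6-\Big(\frac16-\frac1{2(D-1)}\Big)\beta(S)\le\frac D2-\theta\big(\beta(S)+t(S)\big).
\]
By Lem.~\ref{lem:iso}, each component of $S$ contributes at least $D$ to $\beta(S)+t(S)$.
\end{proof}

\paragraph{Perturbed circulant graphs.}
Fix integers $n\ge r\ge1$ and colors $c_1,\dots,c_n$. Choose $\zeta_a$ for $a\le r$, and $x_a,y_a$ for $r<a\le n$, independently and uniformly in $\Z_k$. For $a\le r$, set
\[
x_a=-s_{c_a}/2+\zeta_a,\qquad y_a=-s_{c_a}/2-\zeta_a .
\]
We call the $x_a$ and $y_a$ the \emph{marked points}. Let $T_c$ be the product of the transpositions $(x_a\,y_a)$ with $c_a=c$. Let $H$ be the graph obtained from $C$ by replacing each $\sigma_c$ with $\sigma_cT_c$.

\begin{lem}\label{lem:perturb}
With probability tending to $1$ as $R\to\infty$, the marked points are distinct and
\[
\eta(n-r)-r\le d(H)\le n-2r,\qquad\text{where }\eta=\tfrac13\text{ for }D=4,\quad\eta=1\text{ for }D\ge5 .
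\]
\end{lem}

\begin{proof}
Take $M=2n$, and fix $L$ as in Lem.~\ref{lem:rigid}. The size of $\Omega$ is bounded independently of $R$, and a non-constant affine form in our random variables is uniform on $\Z_k$. With probability $1-O(1/k)$ we therefore have the following two properties.
\begin{itemize}
\item No difference of two marked points lies in $\Omega$.
\item For two different pairs $\{x,x'\}$ and $\{y,y'\}$ of marked points, $x+x'-y-y'\notin\Omega-\Omega$, unless both pairs are of the form $\{x_a,y_a\}$ with $a\le r$.
\end{itemize}
By Eq.~\eqref{eq:close}, for every $u$, either at most one pair of marked points is at distance $\le L^2$ in $Q_u$, or all such pairs are of the form $\{x_a,y_a\}$ with $a\le r$. In both cases we can discard $r'\le r$ transpositions so that the remaining marked points are at mutual distances greater than $L^2$.

For $a\le r$, the points $x_a,y_a$ form a face of color $c_a$ of the pairing $\nu_0$, and the transposition $(x_a\,y_a)$ splits it. Each of the other transpositions removes at most one face. Hence $\mF(H)\ge D(k+1)/2+r-(n-r)$, which is the upper bound on $d(H)$.

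For the lower bound, let $\nu$ be any pairing. Passing from $C$ to $H$ adds at most $n$ faces. So there is nothing to prove if $\nu$ has fewer than $Dk/2-2n$ faces in $C$. Otherwise take $u$ and $S$ from Lem.~\ref{lem:rigid}, and discard $r'$ transpositions as above. The transpositions commute. We apply the remaining ones first, and distinguish two cases for each.
\begin{itemize}
\item Suppose that one of its points $x$ has both $x$ and $\rho_{c_a}(x)$ outside $S$. Then $\{x,\rho_{c_a}(x)\}$ is a face of $\nu$ in $C$, and it contains no other remaining marked point. The transposition merges it with another face, and contributes $-1$.
\item Otherwise, each of its two points is within distance $1$ of a component of $S$. The transposition contributes at most $+1$.
\end{itemize}
A component of $S$ has diameter at most $L^2-2$, so it is within distance $1$ of at most one remaining marked point. If the second case occurs $j$ times, then $\kappa(S)\ge2j$. The discarded transpositions add at most $r'$ faces. In $H$, the pairing $\nu$ therefore has at most
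\[
\frac{D(k+1)}2-2jD\theta+j-(n-r'-j)+r'\ \le\ \frac{D(k+1)}2-\eta(n-r)+r
\]
faces, because $\eta=\min(1,2D\theta-1)$.
\end{proof}

It remains to control the faces of colors $ij$.

\begin{prop}\label{prop:examples}
\begin{enumerate}
\item Let $D\ge4$ and $J\ge3$. There are maximally single-trace graphs $H_0,\dots,H_J$, each obtained from the previous one by multiplying $\sigma_1$ by two disjoint transpositions, with $d(H_0)=0$ and $d(H_3)>0$. If $D\ge5$, they satisfy $d(H_j)=2j-2$ for $1\le j\le J$.
\item Let $D\ge5$ and $1\le r<D$. There is a connected graph with $d=D-2r$ and $\Delta\le\binom{D-r}2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma_{ij}$ be the translation by $s_i-s_j$, so that $F_{ij}(H)=\#(\gamma_{ij}T_iT_j)$. Suppose that four points $x,x',y,y'$ lie in this order on a full cycle $\gamma$. Then $\gamma\,(x\,y)(x'\,y')$ is again a full cycle, obtained by exchanging the arcs $(x,x']$ and $(y,y']$.

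The position of $x$ on the cycle $\gamma_{ij}$ is
\[
\vartheta_{ij}(x)=\frac1k\,\big[x(s_i-s_j)^{-1}\bmod k\big]\in\mathbb R/\Z .
\]
For uniform $x$, genericity implies that the law of $(\vartheta_{ij}(x))_{i<j}$ has vanishing Fourier coefficients at all non-zero frequencies with entries bounded by $R$. By Weyl's criterion, these positions converge to independent uniform variables as $R\to\infty$. This remains true after arbitrary deterministic rotations.

Now prescribe, for some pairs $ij$, a cyclic order on $\gamma_{ij}$ of the marked points of colors $i$ and $j$. Assume that each such pair involves at most one index $a\le r$. After a rotation of the circle, the corresponding two points are at $\pm\vartheta_{ij}(\zeta_a)$. The prescribed orders then define a non-empty open subset of the limiting torus, so their joint probability stays bounded away from $0$. For large $R$ we can therefore impose them together with the conclusion of Lem.~\ref{lem:perturb}.

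For point 1, take $n=2J$, $r=1$, and $c_a=1$ for all $a$. On every $\gamma_{1j}$, impose the order
\[
x_1,x_2,y_1,y_2,\ \ x_3,x_4,y_3,y_4,\ \ \dots
\]
Let $H_j$ use only the first $2j$ transpositions. Each $H_j$ is maximally single-trace. Applying Lem.~\ref{lem:perturb} to each of $H_1,\dots,H_J$ gives the claims on the defects. In particular $d(H_3)\ge\frac53-1>0$ when $D=4$.

For point 2, take $n=D$ and $c_a=a$. For $i<j$ with $j>r$, impose the order $x_i,x_j,y_i,y_j$ on $\gamma_{ij}$. Then $F_{ij}=1$ for these pairs, so $H$ is connected. For the other $\binom r2$ pairs, $F_{ij}\le3$. Lem.~\ref{lem:perturb} gives $d(H)=D-2r$, and Eqs.~\eqref{eq:defect} and \eqref{eq:identity} give the bound on $\Delta$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:counter}]
A maximally single-trace graph is connected and has $\Delta=(D-1)d/2$.

For $D=3$, use Lem.~\ref{lem:three} with $d=2$ for $H$ and $d=1$ for $H'$.

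For $D=4$, the defects of $H_0,\dots,H_3$ are even and non-negative, because $\Delta=3d/2$ is a non-negative integer. They change by at most $2$ at each step. So one of these graphs has $d=2$ and $\Delta=3$, and it serves as both $H$ and $H'$.

For $D\ge5$, the two entries in the definition of $\Df$ are achieved by Prop.~\ref{prop:examples}: use point 1 with $d=2\lceil D/4\rceil$, and point 2 with $r=\lfloor D/4\rfloor$. Both choices have $d\ge D/2$. For the two entries of $\Dt$, use point 1 with $d=2$, and point 2 with $r=\lfloor(D-1)/2\rfloor$.
\end{proof}

\section{Large $N$ factorization of families of trace-invariants}\label{sec:main}

\paragraph{First main theorem.}
We can now describe all the lists of degrees that force factorization.

\begin{theo}\label{thm:1}
Let $D\ge3$ and $p\ge2$, and let $n_1,\dots,n_p$ be non-negative integers.
\begin{enumerate}
\item If at most one $n_i$ is $\ge\Df$, then every family $\{G_1,\dots,G_p\}$ with $\Delta(G_i)=n_i$ factorizes.
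\item Otherwise, some family of connected graphs with $\Delta(G_i)=n_i$ does not factorize.
\end{enumerate}
\end{theo}

\begin{proof}
For point 1, order the graphs so that $\Delta(G_i)<\Df$ for $i<p$. By Eq.~\eqref{eq:gap}, the pair $\{G_1,\,G_2\sqcup\dots\sqcup G_p\}$ factorizes. Induction on $p$ concludes.

For point 2, suppose that $n_1,n_2\ge\Df$. Take $H$ from Thm.~\ref{thm:counter}, so that $\Gamma(H,\bar H)\le0$ by Eq.~\eqref{eq:mirror}. Applying Lem.~\ref{lem:raise} repeatedly to $H$ and to $\bar H$ gives connected graphs $G_1,G_2$ of degrees $n_1,n_2$ with $\Gamma(G_1,G_2)\le0$. The same lemma, applied to the two-vertex graph, gives connected graphs $G_i$ of degree $n_i$ for $i\ge3$.

Take an optimal pairing connecting $G_1$ and $G_2$, together with dominant pairings of the other graphs. It has at least $\sum_i\mF(G_i)$ faces, so the family does not factorize.
\end{proof}

For example, when $D=3$, Ref.~\cite[Thm.~4.1]{CCL} requires the total degree to be at most $2$. Thm.~\ref{thm:1} allows any number of graphs of degree at most $1$, together with one arbitrary graph. It also shows that two graphs of degree $2$ can fail to factorize.

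\paragraph{Second main theorem.}
Tree-like dominance has a characterization of the same form.

\begin{theo}\label{thm:2}
Let $D\ge3$ and $p\ge2$, and let $n_1,\dots,n_p$ be non-negative integers.
\begin{enumerate}
\item If at most one $n_i$ is $\ge\Dt$, then every family $\{G_1,\dots,G_p\}$ with $\Delta(G_i)=n_i$ has tree-like dominant pairings.
\item Otherwise, some family of connected graphs with $\Delta(G_i)=n_i$ does not have tree-like dominant pairings.
\end{enumerate}
\end{theo}

\begin{proof}
We prove equality in Eq.~\eqref{eq:tree} by induction on $p$, the case $p=1$ being trivial. Assume that $\Delta(G_1)<\Dt$, and let $\nu$ connect the family. Eliminate $G=G_1$ with a dominant pairing $\mu$. This gives a pairing $\lambda$ of $K=G_2\sqcup\dots\sqcup G_p$.

Group $G_2,\dots,G_p$ into the maximal subfamilies connected by $\lambda$, and call their unions $K_1,\dots,K_q$. An edge of $\nu$ inside $K$ is also an edge of $\lambda$. Since $\nu$ connects the family, every $K_l$ is therefore joined to $G_1$ by an edge of $\nu$. Prop.~\ref{prop:gap} and the induction hypothesis give
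\[
F_0(\nu)\le\mF(G_1)+F_0(\lambda)-qD\le\sum_i\mF(G_i)-D(p-1-q)-qD .
\]
This proves point 1.

For point 2, argue as in Thm.~\ref{thm:1}, starting from $H'$. This gives connected graphs of the required degrees with $\Gamma(G_1,G_2)<D$. Attaching $G_3,\dots,G_p$ one at a time by flips costs $D$ faces each time. Hence Eq.~\eqref{eq:tree} is strict.
\end{proof}

\paragraph{Third main theorem.}
A graph of large degree may still factorize. Call $G$ \emph{self-averaging} if $\{G,\bar G\}$ factorizes. Equivalently, $\tr_G/\mean{\tr_G}$ tends to $1$ in $L^2$.

\begin{theo}\label{thm:3}
\begin{enumerate}
\item A graph $G$ is self-averaging if and only if $W(G)<\mF(G)$. Every family of self-averaging graphs factorizes.
\item The pair $\{G,K\}$ factorizes for every graph $K$ if and only if $U(G)<\mF(G)$. Every family in which all members but one satisfy this inequality factorizes.
\end{enumerate}
\end{theo}

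\begin{proof}
The two equivalences are points 2 and 3 of Lem.~\ref{lem:boundary}.

Consider a family of self-averaging graphs, and a pairing $\nu$ with an edge between two members. Point 1 of Lem.~\ref{lem:boundary} gives $F_0(\nu)\le\sum_iw_{G_i}(m_i)$. Each term is at most $\mF(G_i)$, and the inequality is strict when $m_i$ is incomplete. Hence the family factorizes.

The last claim follows by induction, as in Thm.~\ref{thm:1}.
\end{proof}

The self-averaging graphs thus form the largest class that is closed under conjugation and in which all families factorize. Point 1 sharpens the sufficient condition of Refs.~\cite{GJS} and \cite[Lem.~2.4]{CCL} to an equivalence. It can also be understood through the near-orthogonality of centered invariants, studied for real symmetric tensors in Ref.~\cite{KMW}.

Thm.~\ref{thm:1} suggests that a self-averaging graph might factorize with every graph, so that the two criteria would coincide. This is false in general.

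\begin{prop}\label{prop:differ}
For $D=61$, there are connected graphs $G$ and $K$ such that $G$ is self-averaging and $\{G,K\}$ does not factorize.
\end{prop}

\begin{proof}
Take $B=H_{16}$ and $B'=H_{17}$ from Prop.~\ref{prop:examples}, and put $k=k(B)$. Then
\[
\mF(B)=\tfrac{Dk}2+\tfrac12,\qquad\mF(B')=\tfrac{Dk}2-\tfrac32 .
\]
The graph $B'$ is obtained from $B$ by multiplying $\sigma_1$ by some $(v_1\,v_2)(v_3\,v_4)$. Both graphs are maximally single-trace, so Eqs.~\eqref{eq:gap} and \eqref{eq:mirror} give $W(B)=W(B')=Dk/2$.

Let $Z$ have four white vertices, with $\sigma_1=\mathrm{id}$. Among its other $60$ colors, let the permutations $\mathrm{id}$, $(12)(34)$, $(13)(24)$, $(14)(23)$ occur $20,20,10,10$ times respectively. In $B\sqcup Z$, flip the edges of color $1$ at $v_i$ and at the white vertex $i$ of $Z$, for $i=1,\dots,4$. Call the result $G$. Pairing the vertices of $Z$ by $\mathrm{id}$ closes $160$ faces and leaves the boundary graph $B$. Pairing them by $(12)(34)$ closes $160$ faces and leaves $B'$.

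Let $m_Z$ be any other partial or complete pairing of $Z$. Each of its edges is parallel to at most $20$ of the last $60$ colors. These colors therefore contribute at most $40|m_Z|+30(4-|m_Z|)$ to $w_Z(m_Z)$, and their contribution is a multiple of $10$. The value $160$ would require four edges, each parallel to $20$ colors, and no face of length greater than $2$. Only the two pairings above have this property. Color $1$ contributes at most $4$, so $w_Z(m_Z)\le154$.

Each of the four flips changes the number of closed faces by at most $1$. By Lem.~\ref{lem:boundary}, a partial or complete pairing $m$ of $G$ that contains neither of the two special pairings of $Z$ therefore satisfies
\[
w_G(m)\le\big(\tfrac{Dk}2+\tfrac12\big)+154+4<\tfrac{Dk}2+160 .
\]
It follows that $W(G)=\frac{Dk}2+160$ and $\mF(G)=\frac{Dk}2+160+\frac12$. So $G$ is self-averaging. On the other hand,
\[
\mFc(G,\bar{B'})\ge160+Dk>\mF(G)+\mF(B'),
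\]
so we can take $K=\bar{B'}$.
\end{proof}

\section{Application: multipartite R\'enyi entropies of random states}\label{sec:entropy}

\paragraph{Context.}
Zeros of $\tr_G$ are the obstacle to exchanging the logarithm and the mean in $\mean{R_G}$. They can be handled with the inequality of Carbery and Wright \cite[Thm.~8]{CW}: there is an absolute constant $c$ such that every non-zero real polynomial $Y$ of degree at most $n$ in a standard Gaussian vector satisfies
\begin{equation}\label{eq:CW}
\mathbb P\big(|Y|\le\epsilon\mean{|Y|}\big)\le c\,n\,\epsilon^{1/n}\qquad\text{for all }\epsilon>0 .
\end{equation}

\paragraph{Expectation value of $R_G$.}
This inequality replaces the power-law hypothesis of Ref.~\cite{CCL}.

\begin{cor}\label{cor:entropy}
For every graph $G$, and for both $T$ and $T_U$,
\[
\mean{R_G}=\big(Dk(G)-\max\{\mF(G),W(G)\}\big)\ln N+O(1).
\]
If $G$ is self-averaging, and in particular if $\Delta(G)<\Df$, then
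\[
\mean{R_G}=\big(Dk(G)-\mF(G)\big)\ln N-\ln\mu_G+o(1).
\]
\end{cor}

\begin{proof}
Consider $T$ first, and put $Y=|\tr_G|^2/\mean{|\tr_G|^2}$. This is a non-negative polynomial of degree $4k(G)$ with mean $1$. By Eq.~\eqref{eq:CW} and Markov's inequality, $\ln Y$ has exponentially decaying tails, uniformly in $N$. Hence $\mean{\ln Y}=O(1)$.

By Lem.~\ref{lem:boundary}, $\mean{|\tr_G|^2}$ is of order $N^{2\max\{\mF(G),W(G)\}-2Dk(G)}$. This proves the first formula.

If $G$ is self-averaging, then $Y\to1$ in probability. Uniform integrability gives $\mean{\ln Y}\to0$, which proves the second formula.

Finally, $R_G(T_U)=R_G(T)+k(G)\ln\|T\|^2$. The argument just given, applied to the two-vertex graph, shows that $\mean{\ln\|T\|^2}\to0$.
\end{proof}

\end{document}
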